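\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{fullpage}

\title{Affine algebraic varieties with smaller Gaussian tubes than any flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\red}{\hfill $\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{rmk}[lem]{\sc Remark}
\newtheorem{prob}[lem]{\sc Open Problem}

\begin{document}

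\begin{abstract}
Klartag proved that, among zero sets through the origin of holomorphic maps $\C^n\to\C^k$, linear subspaces have the tubes of least Gaussian measure, provided that the norm defining the tube is Euclidean or that $k=1$. We show that for general complex norms this fails whenever $2\le k\le n-1$. When $k$ and $n-k$ are comparable, the worst-case loss is exactly of exponential order in $n$.
\end{abstract}

\maketitle

\section{Introduction}

How small can the Gaussian measure of a tube around a complex variety through the origin be? For Euclidean tubes the answer is known, and the extremal varieties are flat. This article is about tubes defined by other norms. We begin by fixing the terminology.

Let $\gamma_n$ be the probability measure on $\C^n$ with density $(2\pi)^{-n}e^{-|z|^2/2}$. A convex body $K\subset\C^n$ is \emph{circled} if $e^{it}K=K$ for all $t\in\R$, that is, if it is the unit ball of a complex norm. The tube of radius $1$ around a closed set $Z$ in this norm is the Minkowski sum $Z+K$.

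\begin{defn}
Let $1\le k\le n$, and put
\[
w_k(K):=\inf\{\gamma_n(H+K)\ ;\ H\subset\C^n \text{ a complex linear subspace of codimension } k\}.
\]
The \emph{flatness constant} $c(n,k)$ is the largest number such that
\[
\gamma_n\bigl(f^{-1}(0)+K\bigr)\ge c(n,k)\,w_k(K)
\]
for every circled convex body $K\subset \C^n$ and every holomorphic map $f:\C^n\to\C^k$ with $f(0)=0$.
\end{defn}

Linear maps show that $c(n,k)\le1$. Equality means that flats are extremal for every norm, and it holds trivially for $k=n$. The following is what was known about the other cases.

\begin{d-thm}[Klartag {\cite[Corollaries 1.2 and 1.3]{k-loc}}]\label{klartag}
Let $f:\C^n\to\C^k$ be holomorphic with $f(0)=0$. Then
\[
\gamma_n\bigl(f^{-1}(0)+K\bigr)\ge w_k(K)
\]
in each of the following two cases.
\begin{enumerate}
\item[(a)] $K$ is a Euclidean ball centered at the origin, and $k$ is arbitrary.
\item[(b)] $k=1$, and $K$ is an arbitrary circled convex body.
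\end{enumerate}
\end{d-thm}

Part (a) is the holomorphic counterpart of Gromov's Gaussian waist inequality \cite{gromov}, which says that a continuous map $\R^N\to\R^\ell$ has \emph{some} fiber whose Euclidean tubes have at least the Gaussian measure of those of a subspace of codimension $\ell$. Akopyan and Karasev \cite{ak} extended Gromov's inequality to non-radial Gaussian measures, which amounts to allowing ellipsoidal tubes, and they showed that its analogue fails for many radial non-Gaussian measures. Waist inequalities for general convex bodies, in which the fiber is not compared with the best flat, appear in \cite{k-waist}.

Theorem \ref{klartag} leaves open the case in which both the norm and the codimension are arbitrary. We have not seen an answer conjectured in print.

\medskip

\noindent{\bf Basic Question:} \emph{In which codimensions are flats extremal for every complex norm? Where they are not, are they extremal up to a constant?}

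\subsection{Results}

The first case not covered by Theorem \ref{klartag} is that of curves in $\C^3$. There flats are already beaten by a plane curve.

\begin{thm}\label{main-curve}
There exist a circled convex body $K\subset\C^3$, an integer $j\ge2$ and a number $b>0$ such that the curve $Z=\{(x,bx^j,0)\ ;\ x\in\C\}$ satisfies
\[
\gamma_3(Z+K)<w_2(K).
\]
\end{thm}

In higher dimensions the defect accumulates. It is also shared by all the fibers of a single map, and it persists if real subspaces are allowed to compete.

\begin{thm}\label{main-exp}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $2\le k\le n-1$, let $d:=\min(\lfloor k/2\rfloor,n-k)$, and let $\lambda\ge1$. Then there exist a circled convex body $K\subset\C^n$ and a polynomial map $f:\C^n\to\C^k$ with $f(0)=0$ such that
\[
\gamma_n\bigl(f^{-1}(t)+\lambda K\bigr)\le\lambda^{2k}\theta^{d}\,\gamma_n(H+K)
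\]
for every $t\in\C^k$ and every real linear subspace $H\subset \C^n$ of real codimension $2k$. The fibers of $f$ are graphs over $\C^{n-k}$, and the degree of $f$ is an absolute constant.
\end{thm}

With $\lambda=1$ this shows that Gromov's inequality does not extend to general norms either, in any even real codimension $\ell$ with $4\le \ell\le N-2$, $N$ even. If $n\ge k+\lfloor k/2\rfloor$ then $d\ge k/3$, so the factor $\lambda^{2k}\theta^d$ is less than $1$ whenever $\lambda<\theta^{-1/6}$. Thus flats can still lose after the tube around the variety has been enlarged by an absolute factor.

In the positive direction we have two estimates. Both rest on the measure decomposition of \cite{k-loc}.

\begin{thm}\label{main-dilate}
Let $1\le k\le n$ and let $K\subset\C^n$ be a circled convex body. Then every holomorphic map $f:\C^n\to\C^k$ with $f(0)=0$ satisfies
\[
\gamma_n\bigl(f^{-1}(0)+\sqrt k\,K\bigr)\ge w_k(K).
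\]
\end{thm}

\begin{thm}\label{main-lower}
There is an absolute constant $c_o>0$ such that $c(n,k)\ge c_o^{\,n}$ for all $1\le k\le n$.
\end{thm}

Together these results answer the basic question.

\begin{cor}\label{answer}
One has $c(n,k)=1$ if and only if $k=1$ or $k=n$. For $2\le k\le n-1$,
\[
\max\bigl(c_o^{\,n},k^{-k}\bigr)\le c(n,k)\le\theta^{\min(\lfloor k/2\rfloor,\,n-k)}.
\]
In particular, if $\delta>0$ is fixed and $\delta n\le k\le(1-\delta)n$, then $-\log c(n,k)$ is bounded above and below by positive multiples of $n$ for large $n$.
\end{cor}

\subsection{Where the example comes from}

Small tubes are a poor place to look for a counterexample. To leading order, the measure of a small tube is an integral, over the variety, of a function of its tangent space. That function is smallest for the best flat, and the Gaussian volume of the variety is itself at least that of a flat. So the body has to be long enough to feel the bending of the variety.

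We therefore stretch the body along the variety and flatten it in the transverse directions. In the limit the Gaussian weight drops out. What is left is a question about \emph{shadows}: can a convex body, projected along the translates of a holomorphic graph, cast a smaller shadow than it does under every linear projection?

The reason it can is the following computation. When $j\ve<1$ the hypocycloid
\[
\alpha\mapsto e^{i\alpha}+\ve e^{-ij\alpha}
\]
encloses the area $\pi(1-j\ve^2)$, which is less than the area of the unit disk. Suppose the rim of a shadow comes from a sharp edge of the body, and that the height $u$ of this edge winds \emph{backwards} around the circular slices of the shadow. Then displacing each point by $\ve u^j$ turns those circles into hypocycloids.

The same effect is available to linear projections, for which $j=1$, and it has to be taken away from them. To do so we give the body a vertical wall of half the height of the edge. A linear change of the projection tilts the wall and increases the shadow to first order. The function $u^j$, on the other hand, is exponentially small on the wall.

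\subsection{More ideas behind the proofs}

Section \ref{background} collects the known results that we use, and Section \ref{shadows} carries out the passage from tubes to shadows. The body just described is built in Section \ref{curve-section}, where Theorem \ref{main-curve} is proved.

For Theorem \ref{main-exp} we take a product of copies of this body. The curved shadow of the product is a product. The difficulty is that a linear projection can mix the factors, and we must show that mixing gains nothing. This is done in Section \ref{exp-section} by adding one factor at a time. The key fact is that a convex set lying over a large disk contains an \emph{affine} graph over a smaller disk.

Theorems \ref{main-dilate} and \ref{main-lower} are proved in Section \ref{lower-section}. Localization bounds the measure of a tube from below by that of a section of $K$, and classical results on normed spaces then compare sections with projections.

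One natural quantity is not determined by our results.

\begin{prob}
For $k\ge2$ let $\lambda_k$ be the smallest number that can replace $\sqrt k$ in Theorem \ref{main-dilate}, for all $n$. We prove that $\theta^{-1/6}\le\lambda_k\le\sqrt k$. Is $\lambda_k$ bounded?
\end{prob}

\section{Background on Gaussian measures, localization, and projections}\label{background}

We write $\vol$ for Lebesgue measure in the appropriate dimension, and $\langle\cdot,\cdot\rangle$ for the \emph{real} inner product on $\C^n=\R^{2n}$. If $E\subset\C^n$ is a complex subspace, $\gamma_E$ is its standard Gaussian measure.

\subsection{Gaussian measures}

Since the Gaussian density decreases along rays, a change of variables gives
\begin{equation}\label{scaling}
\gamma_k(\lambda A)\le\lambda^{2k}\gamma_k(A)\qquad(\lambda\ge1)
\end{equation}
for every Borel set $A\subset\C^k$. We also need Anderson's inequality \cite{anderson}: if $X$ is a centered Gaussian vector and $A=-A$ is closed and convex, then $\Pr(X\in A+a)\le\Pr(X\in A)$ for every vector $a$. It follows that $\Pr(X\in A)$ does not increase when the covariance of $X$ increases.

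\subsection{Stochastic localization}

The following decomposition was obtained by Klartag, using the stochastic localization of Eldan \cite{eldan}.

\begin{d-thm}[{\cite[Theorem 3.3]{k-loc}}]\label{localization}
Let $f:\C^n\to\C^k$ be holomorphic, with $f(0)=0$, and let $0$ be a regular value of $f$. Then $\gamma_n$ is the expectation of a random complex Gaussian probability measure that almost surely has the following properties: it is centered at a point of $f^{-1}(0)$, it is supported in a complex affine subspace of dimension $k$, and its covariance is at most that of $\gamma_n$.
\end{d-thm}

\subsection{Projections and coverings}

\begin{d-thm}[Kadec--Snobar {\cite{ks}}; see {\cite[III.B]{woj}}]\label{kadec}
Every $k$-dimensional subspace of a complex normed space is the range of a complex linear projection of norm at most $\sqrt k$.
\end{d-thm}

\begin{d-thm}[Milman {\cite{milman}}; see {\cite[Chapter 7]{pisier}}]\label{m-ellipsoid}
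There is an absolute constant $C\ge1$ with the following property. For every convex body $K=-K$ in $\R^N$ there is a centered ellipsoid $\cE$ such that each of $K$ and $\cE$ is covered by at most $C^N$ translates of the other.
\end{d-thm}

\section{From tubes to shadows}\label{shadows}

\begin{defn}
Let $M\subset\C^m\times\C^k$ be a non-empty compact convex set, and let $g:\C^m\to\C^k$ be continuous. The \emph{$g$-shadow} of $M$ is the compact set
\[
M_g:=\{e+g(u)\ ;\ (u,e)\in M\}\subset\C^k.
\]
We put
\[
\mu(M):=\inf\{\vol(M_\beta)\ ;\ \beta:\C^m\to\C^k\text{ real linear}\}.
\]
\end{defn}

Every linear shadow contains the section $\{e\ ;\ (0,e)\in M\}$. Hence $\mu(M)>0$ if $M$ is a circled convex body.

\begin{prop}\label{transfer}
Let $n=m+k$, let $M\subset\C^m\times\C^k$ be a circled convex body, and let $g:\C^m\to\C^k$ be a polynomial map with $g(0)=0$. Let $\lambda\ge1$ and $\Theta>\vol(M_g)/\mu(M)$. Then there are numbers $R,\eta>0$ such that
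\[
K:=\lambda^{-1}\{(Ru,\eta e)\ ;\ (u,e)\in M\}\quad\text{and}\quad f(x,y):=y-\eta\, g(-x/R)
\]
satisfy
\[
\gamma_n\bigl(f^{-1}(t)+\lambda K\bigr)\le\lambda^{2k}\Theta\,\gamma_n(H+K)
\]
for all $t\in\C^k$ and all real linear subspaces $H$ of real codimension $2k$.
\end{prop}

\begin{proof}
Write $M^{R,\eta}:=\{(Ru,\eta e)\ ;\ (u,e)\in M\}$, so that $\lambda K=M^{R,\eta}$ and $K=M^{R/\lambda,\eta/\lambda}$.

\smallskip
\noindent{\bf Step 1: (The curved tube)} A point $(x,y)$ lies in $f^{-1}(t)+M^{R,\eta}$ if and only if
\[
y=t+\eta\bigl(e+g(u-x/R)\bigr)\quad\text{for some }(u,e)\in M.
\]
Put $V(a):=\vol\{e+g(u-a)\ ;\ (u,e)\in M\}$. The density of $\gamma_k$ is at most $(2\pi)^{-k}$, so
\begin{equation}\label{curved-tube}
\gamma_n\bigl(f^{-1}(t)+M^{R,\eta}\bigr)\le(2\pi)^{-k}\eta^{2k}\int_{\C^m}V(x/R)\,d\gamma_m(x).
\end{equation}
The function $V$ is upper semicontinuous, because it is the volume of a compact set that varies continuously with $a$. It also has polynomial growth. By Fatou's lemma, the upper limit of the integral as $R\to\infty$ is at most $V(0)=\vol(M_g)$. We fix $R$ so large that the integral is strictly less than $\Theta\mu(M)$.

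\smallskip
\noindent{\bf Step 2: (The flat tubes)} We claim that for each fixed $r>0$,
\begin{equation}\label{flat-tube}
\liminf_{\eta\to0}\ \eta^{-2k}\inf_H\gamma_n\bigl(H+M^{r,\eta}\bigr)\ge(2\pi)^{-k}\mu(M).
\end{equation}
Write $H=\ker A$, where $A=(A_1,A_2):\C^m\times\C^k\to\C^k$ is real linear and $AA^*=I$. Then
\[
\gamma_n\bigl(H+M^{r,\eta}\bigr)=\gamma_k(\eta\,TM),\qquad T:=\bigl((r/\eta)A_1,A_2\bigr),
\]
and $TT^*\ge I$ when $\eta\le r$. Take a sequence $\eta_i\to0$ and subspaces $H_i$, with associated maps $T_i$. After passing to a subsequence, either $T_i$ converges or $\|T_i\|\to\infty$.

Suppose $T_i\to T=(T',O)$. Then the corresponding maps $A_1$ tend to $0$, so $O$ is orthogonal. The convex bodies $T_iM$ converge to $TM$, and the Gaussian density on $\eta_iT_iM$ tends uniformly to $(2\pi)^{-k}$. Hence
\[
\eta_i^{-2k}\gamma_k(\eta_iT_iM)\to(2\pi)^{-k}\vol(TM)=(2\pi)^{-k}\vol(M_{O^{-1}T'})\ge(2\pi)^{-k}\mu(M).
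\]

Suppose instead that $\|T_i\|\to\infty$. The body $M$ contains a centered ball of some radius $a>0$. Since $T_iT_i^*\ge I$, for every $\Lambda>a$ and all large $i$ the set $T_iM$ contains a centered ellipsoid with semi-axes $a,\dots,a,\Lambda$. Therefore $\eta_i^{-2k}\gamma_k(\eta_iT_iM)\to\infty$. This proves \eqref{flat-tube}.

\smallskip
Now apply \eqref{flat-tube} with $R/\lambda$ and $\eta/\lambda$ in place of $r$ and $\eta$, and compare with \eqref{curved-tube}. The conclusion follows for all sufficiently small $\eta$.
\end{proof}

\section{Proof of Theorem \ref{main-curve}}\label{curve-section}

Let $D\subset\C$ and $B\subset\C^2$ be the closed unit disk and the closed unit ball. Thus $\vol(B)=\pi^2/2$.

\subsection{The body}

Fix smooth functions $\chi,\psi$ on $[0,1]$ such that
\begin{itemize}
\item $0\le\chi\le1$, $\chi$ has compact support in $(0,\frac12)$, and $\chi=1$ on $[\frac18,\frac38]$;
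\item $0\le\psi\le\frac12$, $\psi$ has compact support in $(\frac12,1)$, and $\psi\not\equiv0$.
\end{itemize}
For $e=(e_1,e_2)\in\C^2$ with $e_1e_2\ne0$ put
\[
s(e):=\frac{|e_1|^2}{|e|^2},\qquad\omega(e):=\frac{\bar e_1e_2^2}{|e_1||e_2|^2},\qquad q(e):=|e|\,\chi(s(e))\,\omega(e),\qquad\rho(e):=|e|\,\psi(s(e)),
\]
and let $q=\rho=0$ where $e_1e_2=0$. The functions $q$ and $\rho$ are smooth away from the origin. They satisfy $q(\zeta e)=\zeta q(e)$ and $\rho(\zeta e)=|\zeta|\rho(e)$ for $\zeta\in\C$, and at each point at least one of them vanishes. The function $q$ is the height of the edge, and $\rho$ is the height of the wall.

For $0<\kappa<\frac12$ define
\[
Q:=\Bigl\{(u,e)\in D\times B\ ;\ |u-q(e)|\le\rho(e)+\frac{1-|e|}{\kappa}\Bigr\}.
\]
Directly from the definition,
\begin{equation}\label{inclusions}
D\times(1-2\kappa)B\subset Q,\qquad\text{and}\qquad\bigl(q(e)+\rho(e)w,\,e\bigr)\in Q\quad\text{for all }e\in B,\ w\in D.
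\end{equation}

\begin{lem}\label{convexity}
If $\kappa$ is small enough then $Q$ is a circled convex body.
\end{lem}

\begin{proof}
The set $Q$ is compact and circled, and it has interior by \eqref{inclusions}. Its defining inequality says that $\kappa\re(\zeta u)+h_\zeta(e)\le1$ for all $|\zeta|=1$, where
\[
h_\zeta(e):=|e|-\kappa\re(\zeta q(e))-\kappa\rho(e).
\]
Since $h_\zeta$ is positively homogeneous of degree $1$, its real Hessian at a unit vector $e$ annihilates $e$. On the real orthogonal complement of $e$ the Hessian is $I+O(\kappa)$, uniformly in $e$ and $\zeta$. So for small $\kappa$ the function $h_\zeta$ is convex on every real line missing the origin, and by continuity it is convex. Hence $Q$ is an intersection of convex sets.
\end{proof}

\subsection{Linear shadows}

\begin{lem}\label{linear}
If $\kappa$ is small enough then $\vol(Q_\beta)\ge\vol(B)$ for every real linear map $\beta:\C\to\C^2$.
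\end{lem}

\begin{proof}
For $\beta=0$ the shadow is $B$. Otherwise let $b:=\|\beta\|$, and choose $v\in\beta(D)$ with $|v|=b$. Then the real adjoint of $\beta$ satisfies $|\beta^*e|\ge|\langle e,v\rangle|$ for all $e$.

\smallskip
\noindent{\bf Step 1: (Small $\beta$)} Let
\[
\sigma(e):=q(e)+\rho(e)\frac{\beta^*e}{b|e|},\qquad\sigma(0):=0.
\]
This function is Lipschitz, with a constant $L$ that is independent of $\beta$ and $\kappa$. By \eqref{inclusions}, $Q_\beta$ contains the image of $B$ under $\Phi(e):=e+\beta\sigma(e)$. If $bL\le\frac12$ then $\Phi$ is injective and has positive Jacobian. Expanding the Jacobian and using the divergence theorem, we obtain
\begin{align*}
\vol(Q_\beta)&\ge\int_B\det(I+\beta\circ d\sigma)\\
&=\vol(B)+\int_{\partial B}\langle q(e),\beta^*e\rangle+\frac1b\int_{\partial B}\rho(e)\,|\beta^*e|^2+O(b^2),
\end{align*}
where the implied constant depends only on $L$.

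The first boundary integral vanishes. Indeed, the rotation $e_2\mapsto e^{i\alpha}e_2$ multiplies $q$ by $e^{2i\alpha}$, while $\beta^*e$ is a linear combination of $e_1,\bar e_1,e_2,\bar e_2$. For the second, $\rho$ is positive on an open subset of the sphere, so
\[
\int_{\partial B}\rho(e)\,|\beta^*e|^2\ge\int_{\partial B}\rho(e)\,\langle e,v\rangle^2\ge c_1b^2
\]
with $c_1>0$ depending only on $\psi$. Thus there is a $\tau>0$, independent of $\kappa$, such that $\vol(Q_\beta)\ge\vol(B)$ whenever $b\le\tau$.

\smallskip
\noindent{\bf Step 2: (Large $\beta$)} If $b>\tau$ then, by \eqref{inclusions}, $Q_\beta$ contains the sum of the ball $(1-2\kappa)B$ and the segment $[-v,v]$. Hence
\[
\vol(Q_\beta)\ge(1-2\kappa)^4\vol(B)+2\tau\cdot\tfrac{4\pi}{3}(1-2\kappa)^3,
\]
which exceeds $\vol(B)$ when $\kappa$ is small.
\end{proof}

From here on $\kappa$ is fixed so that Lemmas \ref{convexity} and \ref{linear} hold, and so that
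\begin{equation}\label{kappa-small}
(1-2\kappa)^4\ge\tfrac45.
\end{equation}
In particular $\mu(Q)=\vol(B)$.

\subsection{A curved shadow}

\begin{lem}\label{curved}
There exist an even integer $j\ge2$ and a number $\ve>0$ such that, for $g(u):=(\ve u^j,0)$,
\[
\theta_o:=\frac{\vol(Q_g)}{\vol(B)}<1.
\]
\end{lem}

\begin{proof}
Put $p(e):=|e|\,\chi(s(e))^j\,\omega(e)^j$, extended by zero where $e_1e_2=0$. This function is positively homogeneous of degree $1$, and it is Lipschitz on $\C^2$ with constant at most $L'j$, where $L'$ does not depend on $j$. Let
\[
a:=\min\Bigl(\frac\kappa4,\frac1{2L'}\Bigr),\qquad\ve:=\frac aj,\qquad G(e):=\bigl(e_1+\ve p(e),\,e_2\bigr).
\]
The map $G$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a positively homogeneous homeomorphism of $\C^2$ whose inverse is $2$-Lipschitz.

\smallskip
\noindent{\bf Step 1: (The shadow lies almost inside $G(B)$)} Let $(u,e)\in Q$, and let $u'$ be the point nearest to $u$ in the closed disk of center $q(e)$ and radius $\rho(e)$. Then $u,u'\in D$ and $|u-u'|\le(1-|e|)/\kappa$, so
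\[
|u^j-u'^j|\le j(1-|e|)/\kappa.
\]
Either $\rho(e)=0$, and then $u'=q(e)$, or $q(e)=0$, and then $|u'|\le\frac12$. In both cases
\[
|u'^j-q(e)^j|\le2^{-j}.
\]
Finally,
\[
|q(e)^j-p(e)|\le|e|-|e|^j\le j(1-|e|).
\]
Adding these three estimates gives $|u^j-p(e)|\le2j(1-|e|)/\kappa+2^{-j}$. Consequently
\[
\bigl|G^{-1}(e+g(u))\bigr|\le|e|+2\ve|u^j-p(e)|\le|e|+\frac{4a}{\kappa}(1-|e|)+2^{1-j}\ve\le1+2^{1-j}\ve,
\]
and so
\begin{equation}\label{almost-inside}
Q_g\subset(1+2^{1-j}\ve)\,G(B).
\end{equation}

\smallskip
\noindent{\bf Step 2: (The volume of $G(B)$)} Fix $e_2$ with $0<|e_2|<1$, and put $r^2:=1-|e_2|^2$. The map $G$ preserves the complex line on which the second coordinate equals $e_2$, and it acts on that line as an orientation preserving homeomorphism. The corresponding slice of $G(B)$ is therefore bounded by the positively oriented Jordan curve
\[
\alpha\mapsto re^{i\alpha}+\ve\,\chi(r^2)^j\,(e_2/|e_2|)^{2j}\,e^{-ij\alpha}.
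\]
By Green's formula the slice has area $\pi\bigl(r^2-j\ve^2\chi(r^2)^{2j}\bigr)$. Integrating over $e_2$, and recalling that $\chi=1$ on an interval of length $\frac14$, we find
\[
\vol(G(B))=\pi^2\int_0^1\bigl(s-j\ve^2\chi(s)^{2j}\bigr)\,ds\le\Bigl(1-\frac{a^2}{2j}\Bigr)\vol(B).
\]

\smallskip
Combining this with \eqref{almost-inside} yields
\[
\theta_o\le\Bigl(1+\frac{2^{1-j}a}{j}\Bigr)^4\Bigl(1-\frac{a^2}{2j}\Bigr).
\]
Since $a$ does not depend on $j$, the right hand side is less than $1$ for all large $j$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main-curve}}

Fix $j$, $\ve$ and $\theta_o$ as in Lemma \ref{curved}, and fix $\theta\in(\theta_o,1)$. All of these are absolute constants. Apply Proposition \ref{transfer} with $M=Q$, $\lambda=1$ and $\Theta=\theta$. Since $j$ is even, $f^{-1}(0)$ is the curve $Z$ of Theorem \ref{main-curve} with $b=\eta\ve R^{-j}$, and $\gamma_3(Z+K)\le\theta\,w_2(K)$.
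\qed

\section{Proof of Theorem \ref{main-exp}}\label{exp-section}

\subsection{Adding $Q$ to a convex set}

The next lemma upgrades Lemma \ref{linear} from graphs of linear maps to arbitrary convex sets.

\begin{lem}\label{sum}
Let $N\subset\C\times\C^2$ be compact and convex, and let $A\subset\C$ be its projection to the first factor. Then
\[
\vol(N+Q)\ge\area(A)\,\vol(B).
\]
\end{lem}

\begin{proof}
We may assume that $A$ has interior. For $x\in\C$ let $S_x\subset\C^2$ be the slice of $N+Q$ over $x$. If $x\in A+D$ then, by \eqref{inclusions}, $S_x$ contains a translate of $(1-2\kappa)B$. So by \eqref{kappa-small},
\begin{equation}\label{all-slices}
\vol(S_x)\ge\tfrac45\vol(B)\qquad\text{for }x\in A+D.
\end{equation}

Now let $x$ belong to the inner parallel set $A':=\{x\ ;\ x+4D\subset A\}$. Choose a Borel map $y:4D\to\C^2$ with $(x+\xi,y(\xi))\in N$ for all $\xi\in4D$. For instance, let $y(\xi)$ be the point of least norm in the slice of $N$ over $x+\xi$. For each $z\in D$ the function
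\[
\xi\mapsto\frac1{16\pi}\Bigl(1+\frac{\langle\xi,z\rangle}{4}\Bigr)
\]
is a probability density on $4D$ with mean $z$, and it depends affinely on $z$. Average the points $(x+\xi,y(\xi))$ against this density. Since $N$ is convex, we obtain a vector $y_o$ and a real linear map $\beta$ such that
\[
(x+z,\,y_o+\beta z)\in N\qquad\text{for all }z\in D.
\]
Taking $z=-u$ for $(u,e)\in Q$ shows that $S_x\supset y_o+Q_{-\beta}$. By Lemma \ref{linear},
\begin{equation}\label{inner-slices}
\vol(S_x)\ge\vol(B)\qquad\text{for }x\in A'.
\end{equation}

Let $\ell$ be the perimeter of $A$. Steiner's formula gives $\area(A+D)\ge\area(A)+\ell$. The inner parallel sets of $A$ are convex subsets of $A$, so they have perimeter at most $\ell$, and the coarea formula gives $\area(A')\ge\area(A)-4\ell$. From \eqref{all-slices} and \eqref{inner-slices} we conclude that
\[
\frac{\vol(N+Q)}{\vol(B)}\ge\tfrac45\area(A+D)+\tfrac15\area(A')\ge\area(A).\qedhere
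\]
\end{proof}

\subsection{Linear shadows of products}

If $M\subset\C^m\times\C^k$, we regard $M\times Q$ as a subset of $\C^{m+1}\times\C^{k+2}$ by grouping the $u$-variables and the $e$-variables. We allow $m=0$ and $k=0$, with the convention that $\C^0$ has volume $1$.

\begin{prop}\label{product}
For every non-empty compact convex set $M\subset\C^m\times\C^k$,
\[
\mu(M\times Q)\ge\mu(M)\,\vol(B).
\]
\end{prop}

\begin{proof}
Write a real linear map $\beta:\C^m\times\C\to\C^k\times\C^2$ in blocks $\beta_{11},\beta_{12},\beta_{21},\beta_{22}$. Then $(M\times Q)_\beta=X+Y$, where
\begin{align*}
X&:=\{(e+\beta_{11}u,\ \beta_{21}u)\ ;\ (u,e)\in M\},\\
Y&:=\{(\beta_{12}u',\ e'+\beta_{22}u')\ ;\ (u',e')\in Q\}.
\end{align*}
If $k=0$ then $X+Y$ contains a translate of $Q_{\beta_{22}}$, and Lemma \ref{linear} applies.

Let $k\ge1$. The volume of $(M\times Q)_\beta$ is continuous in $\beta$, so we may assume that $\beta_{12}:\C\to\C^k$ is injective. Choose a real linear map $\Lambda:\C^k\to\C^2$ with $\Lambda\beta_{12}=\beta_{22}$. The shear $(y,y')\mapsto(y,y'-\Lambda y)$ preserves volume. It takes $Y$ to
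\[
Y':=\{(\beta_{12}u',e')\ ;\ (u',e')\in Q\},
\]
and it takes $X$ to a convex set $X'$ whose projection to $\C^k$ is $M_{\beta_{11}}$.

Let $W:=\beta_{12}(\C)$, a real $2$-plane, and let $W^\perp$ be its real orthogonal complement in $\C^k$. For $y\in W^\perp$ let $X'_y\subset W\times\C^2$ and $A_y\subset W$ be the slices over $y$ of $X'$ and of $M_{\beta_{11}}$. Then $A_y$ is the projection of $X'_y$ to $W$. Since $Y'\subset W\times\C^2$, the slice of $X'+Y'$ over $y$ is $X'_y+Y'$.

Identify $W$ with $\C$ by means of $\beta_{12}$. This turns $Y'$ into $Q$, and it multiplies both sides of the inequality in Lemma \ref{sum} by the same factor. Hence
\[
\vol(X'_y+Y')\ge\area(A_y)\,\vol(B).
\]
Integration over $y\in W^\perp$ gives $\vol(X+Y)\ge\vol(M_{\beta_{11}})\vol(B)\ge\mu(M)\vol(B)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main-exp}}

Let $m:=n-k$, so that $m\ge d$ and $k\ge2d$. Let
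\[
M_o:=D^{m-d}\times D^{k-2d}\subset\C^{m-d}\times\C^{k-2d}.
\]
Every linear shadow of $M_o$ contains $D^{k-2d}$, so $\mu(M_o)\ge\pi^{k-2d}$. The set $M:=M_o\times Q^d\subset\C^m\times\C^k$ is a circled convex body, and $d$ applications of Proposition \ref{product} give
\[
\mu(M)\ge\pi^{k-2d}\vol(B)^d.
\]
Let $\tilde g:\C^m\to\C^k$ be the map that is zero on the factor $M_o$ and equals the map $g$ of Lemma \ref{curved} on each factor $Q$. Then $M_{\tilde g}=D^{k-2d}\times(Q_g)^d$, and therefore
\[
\frac{\vol(M_{\tilde g})}{\mu(M)}\le\theta_o^{\,d}<\theta^d.
\]
Proposition \ref{transfer}, with $\Theta=\theta^d$, now provides $K$ and $f$. The fibers of $f$ are graphs over $\C^m$, and $f$ has degree $j$.
\qed

\begin{rmk}
The corners of $K$ are not essential. For $0<\delta<1$ choose a smooth, strictly convex circled body $K'$ with $(1-\delta)K\subset K'\subset K$. By \eqref{scaling}, applied on $H^\perp$, replacing $K$ by $K'$ in Theorem \ref{main-exp} costs at most a factor $(1-\delta)^{-2k}$.
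\red
\end{rmk}

\subsection{Postscript: why hypersurfaces escape}

By Theorem \ref{klartag}(b) no such example exists when $k=1$, and one can see where the construction breaks down. The height of an edge of a circled body satisfies $q(\zeta e)=\zeta q(e)$. If $e$ is a single complex variable, this forces $q$ to wind forwards, and the circle becomes an epicycloid of \emph{larger} area. With two variables, the factor $e_2^2$ in $\omega$ supplies the required homogeneity and leaves $q$ free to wind backwards in $e_1$.

\section{Proofs of Theorems \ref{main-dilate} and \ref{main-lower}}\label{lower-section}

\subsection{Reduction to sections}

For a circled convex body $K\subset\C^n$ put
\[
s_k(K):=\min\{\gamma_E(K\cap E)\ ;\ E\subset\C^n\text{ a complex subspace of dimension }k\}.
\]
The minimum exists because $\gamma_E(K\cap E)$ is continuous on the Grassmannian. The next lemma is a direct consequence of Klartag's decomposition.

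\begin{lem}\label{sections}
If $f:\C^n\to\C^k$ is holomorphic and $f(0)=0$, then $\gamma_n(f^{-1}(0)+K)\ge s_k(K)$.
\end{lem}

\begin{proof}
Write $Z:=f^{-1}(0)$, and suppose first that $0$ is a regular value. Let $\nu$ be one of the Gaussian measures in Theorem \ref{localization}, with center $a\in Z$ and support in $a+E$, where $\dim E=k$. Its covariance is at most that of $\gamma_E$, so Anderson's inequality gives
\[
\nu(Z+K)\ge\nu(a+K)\ge\gamma_E(K\cap E)\ge s_k(K).
\]
Taking expectations proves the lemma in this case.

In general, let $T$ range over the complex linear maps $\C^n\to\C^k$. The map $(z,T)\mapsto f(z)+Tz$ is a submersion where $z\ne0$, and $df(0)+T$ has rank $k$ for almost every $T$. By Sard's theorem there are $T_i\to0$ such that $0$ is a regular value of $f+T_i$. Let $Z_i\ni0$ be the zero set of $f+T_i$. Since $K$ is compact, a point that lies in $Z_i+K$ for infinitely many $i$ lies in $Z+K$. Hence $\gamma_n(Z+K)\ge\limsup\gamma_n(Z_i+K)\ge s_k(K)$.
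\end{proof}

\begin{lem}\label{skew}
If $P$ is a complex linear projection of $\C^n$ onto a $k$-dimensional subspace $E$, then $w_k(K)\le\gamma_E(PK)$.
\end{lem}

\begin{proof}
Let $X$ have law $\gamma_n$, and split it as $X'+X''$ with $X'\in E$ and $X''\in E^\perp$. Then $PX=X'+PX''$, the two summands are independent, and $X'$ has law $\gamma_E$. By Anderson's inequality,
\[
\gamma_n(\ker P+K)=\Pr(PX\in PK)\le\gamma_E(PK).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main-dilate}}

Let $E$ attain the minimum defining $s_k(\sqrt k\,K)$. By Theorem \ref{kadec} there is a complex linear projection $P$ onto $E$ with $PK\subset\sqrt k\,K\cap E$. Lemmas \ref{skew} and \ref{sections} then give
\[
w_k(K)\le\gamma_E(PK)\le s_k(\sqrt k\,K)\le\gamma_n\bigl(f^{-1}(0)+\sqrt k\,K\bigr).
\]
\qed

\subsection{Proof of Theorem \ref{main-lower}}

Let $\cE\subset\R^{2n}$ be the ellipsoid that Theorem \ref{m-ellipsoid} associates to $K$, and let $\|\cdot\|$ be its norm. We first replace it by the Hermitian ellipsoid
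\[
\cF:=\{z\in\C^n\ ;\ \|z\|^2+\|iz\|^2\le8\}.
\]
Since $iK=K$, the body $K$ is covered by $C^{2n}$ translates of $\cE$, and also by $C^{2n}$ translates of $i\cE$. If two points lie in a common translate of $\cE$ and in a common translate of $i\cE$, their difference lies in $\cF$. So $K$ is covered by $C^{4n}$ translates of $\cF$. On the other hand $\cF\subset3\cE$, so $\cF$ is covered by $C^{2n}$ translates of $3K$.

Let $E$ attain the minimum defining $s_k(K)$, and let $P$ be the projection onto $E$ that is orthogonal for the Hermitian form of $\cF$. Then $P\cF=\cF\cap E$. A translate of $3K$ meets $E$ inside a translate of $6(K\cap E)$ by a vector of $E$. It follows that $PK$ is covered by $C^{6n}$ such translates of $6(K\cap E)$. By Lemma \ref{skew}, Anderson's inequality and \eqref{scaling},
\[
w_k(K)\le\gamma_E(PK)\le C^{6n}\,6^{2k}\,s_k(K).
\]
In view of Lemma \ref{sections}, the theorem holds with $c_o=(36\,C^6)^{-1}$.
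\qed

\subsection{Proof of Corollary \ref{answer}}

Apply Theorem \ref{main-dilate} to the body $K/\sqrt k$, and then use \eqref{scaling} on the orthogonal complement of each subspace $H$. This gives
\[
\gamma_n\bigl(f^{-1}(0)+K\bigr)\ge w_k(K/\sqrt k)\ge k^{-k}w_k(K).
\]
Thus $c(n,k)\ge k^{-k}$, which for $k=1$ recovers Theorem \ref{klartag}(b). The other lower bound is Theorem \ref{main-lower}, and the upper bound is Theorem \ref{main-exp} with $\lambda=1$ and $t=0$. Finally, $c(n,n)=1$ because $f^{-1}(0)+K\supset K$.
\qed

\end{document}
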